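# Positive quadrature on the unit circle with arbitrarily many prescribed nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peherstorfer characterized the node sets of positive trigonometric quadrature formulas by the existence of an auxiliary polynomial with all zeros in the unit disc. We give a characterization that applies when any part of the node set is prescribed and that contains no unknown polynomial. It is a finite system of counting inequalities. It yields an exact formula for the least possible number of nodes, and for the least degree of a Blaschke product with given boundary values. We also show that the formulas through given nodes form a disjoint union of cells, and that both minimization problems are NP-complete.

## 1. Introduction

### 1.1 Setting and known results

Let $\mathbb T$ be the unit circle and $\mathbb D$ the open unit disc. Fix $d\ge1$ and a probability measure $\sigma$ on $\mathbb T$ with infinite support. Let $\mathcal T_d$ be the space of real trigonometric polynomials of degree at most $d$.

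A *formula* is a finitely supported positive measure that has the same integrals as $\sigma$ on $\mathcal T_d$. Its support points are its *nodes*. There are at least $d+1$ of them, since otherwise a nonzero nonnegative element of $\mathcal T_d$ would vanish at all nodes. A formula with $n=d+1+m$ nodes has *order* $m$. It is a positive $(n-1-m,n,d\sigma)$ quadrature formula in the notation of [P].

Let $\Phi$ be the monic orthogonal polynomial of degree $d$ for $\sigma$. For $q$ of degree $m$ write $q^*(z)=z^m\overline{q(1/\bar z)}$, and put $b=z\Phi/\Phi^*$.

**Theorem P** (Peherstorfer [P, Theorem 3.1]). *A set of $d+1+m$ points of $\mathbb T$ is the node set of a formula if and only if it is the zero set of $zq\Phi-q^*\Phi^*$ for some polynomial $q$ of degree $m$ with all zeros in $\mathbb D$. Equivalently, it is the set $\{bB=1\}$ for a Blaschke product $B=q/q^*$ of degree $m$.*

We have absorbed Peherstorfer's unimodular parameter into $q$. He also generates these node sets by a recurrence with free parameters in $\mathbb D^m\times\mathbb T$.

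Suppose that $k$ nodes are prescribed. Theorem P turns the existence of a formula into the question whether a linear space of polynomials contains one with all zeros in $\mathbb D$. It does not answer that question. The best results I know are the following.

* Jagels and Reichel [JR] treat two prescribed nodes. Bultheel, Cruz-Barroso and Díaz Mendoza [BCD] treat $k=2m+1$ and $k=2m$. There $q$ is determined, respectively depends on one parameter, and the Schur–Cohn test is applied to it.
* On the real line, Nailwal and Zalar [NZ], answering a question from [BKRSV], allow any $k$ but require as many unknowns as moment equations. This is the analogue of $k=2m+1$. Van den Bos and Sanderse [BS] describe extensions of interpolatory rules by conditions on the unknown added nodes.
* For the problem $B(z_j)=w_j$, $1\le j\le k$, with $z_j,w_j\in\mathbb T$, Jones and Ruscheweyh [JoR] proved that degree at most $k-1$ suffices. Bolotnikov [Bo] parametrized the solutions of degree at most $k-1$ and described when $k-1$ is minimal. Semmler and Wegert [SW] studied the minimal degree and determined it for certain classes of data. Glader [G] treated the different problem in which quotients of Blaschke products are allowed.

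Apart from general real quantifier elimination, I know of no earlier solution of the underdetermined problem for general $k$ and $m$.

### 1.2 New results

Let $X=\{z_1,\dots,z_k\}\subset\mathbb T$, $k\ge1$, be listed counterclockwise. Let $I_j$ be the open arc from $z_j$ to $z_{j+1}$, where $z_{k+1}=z_1$. For $J\subset\{1,\dots,k\}$ put $E_J=\bigcup_{j\in J}\bar I_j$.

A *pattern* is a vector $\nu$ of $k$ positive integers whose sum is $n=d+1+m$ with $m\ge0$. Let $\mathcal Q(X,\nu)$ be the set of formulas that have every point of $X$ as a node and exactly $\nu_j-1$ nodes in each $I_j$. Complete node sets, as in Theorem P, are the case $\nu=(1,\dots,1)$.

We need three notions.

* A formula $\rho$ is *$\nu$-separated* if
$$\sum_{j\in J}\nu_j+\#(\operatorname{supp}\rho\setminus E_J)\ \ge\ d+1\qquad\text{for all }J\subset\{1,\dots,k\}.\tag{1}$$
* A formula of order $\ell$ is *basic* if at least $2\ell+1$ of its nodes lie in $X$. There are at most $2^{k-1}$ basic formulas, and the node polynomial of each is found by solving one linear system (Lemma 4).
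* The arc $\bar I_j$ is *full* for $\rho$ if it contains $\nu_j+1$ nodes of $\rho$.

If $k\ge2m+1$, a formula of order $m$ through $X$ is basic, so Lemma 4 decides its existence. The first theorem settles all other cases.

**Theorem A (characterization).** *For every $X$ and every pattern $\nu$ the following are equivalent.*

*(a) $\mathcal Q(X,\nu)\neq\emptyset$ and $k\le 2m+1$.*

*(b) Every formula is $\nu$-separated.*

*(c) Every basic formula with at most $d+\lfloor k/2\rfloor$ nodes is $\nu$-separated.*

*(d) Some basic formula, of order $\ell$ say, has at most $\nu_j-1$ nodes in each $I_j$ and does not have $\ell+1$ pairwise disjoint full arcs.*

The implication (a)⇒(b) is a separation theorem of Chebyshev–Markov–Stieltjes type, like [P, Corollary 3.3]. The main point is the converse: separation is the only obstruction. By (c), the patterns satisfying (a) are cut out by a finite, explicit system of linear inequalities.

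For a basic formula $\rho$ of order $\ell$, let $t$ be the number of points of $X$ that are not nodes of $\rho$. If $t=0$, put $\operatorname{cost}(\rho)=\ell$. If $t\ge1$, the missing points split $X\cap\operatorname{supp}\rho$ into runs of cyclically consecutive points of $X$. Let $g_1,g_2,\dots\ge1$ be the lengths of the runs and $e$ the number of even lengths. With $x_+=\max(x,0)$, put
$$\Delta=\Big(\sum_i\lfloor g_i/2\rfloor-\ell\Big)_+,\qquad \operatorname{cost}(\rho)=\ell+t+\Delta+(\Delta-e)_+ .$$

**Theorem B (minimal size).** *The least order of a formula whose nodes include $X$ is the least cost of a basic formula.*

*The same expression gives the least degree of a Blaschke product with $B(z_j)=w_j$ for all $j$, for arbitrary $w_j\in\mathbb T$. Here one minimizes over all $\ell\ge0$ and all Blaschke products of degree $\ell$ that satisfy at least $2\ell+1$ of the conditions. A "node" is then a point $z_j$ where the condition holds.*

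For example, the values $(1,-1,1,-1)$ at any four points have least degree $2$, while $(1,1,-1,-1)$ have least degree $3$. If no basic formula has more than $2\ell+1$ nodes in $X$, the least cost is $k-1-\ell_{\max}$, where $\ell_{\max}$ is the largest order of a basic formula.

The next theorem extends the parametrization by $\mathbb D^m\times\mathbb T$ to prescribed nodes. Measures carry the weak-$*$ topology.

**Theorem C (structure).** *Let $k\le2m+1$. The nonempty sets $\mathcal Q(X,\nu)$ with $\sum\nu_j=d+1+m$ are the connected components of the space of formulas of order $m$ whose nodes include $X$. Each is homeomorphic to $\mathbb R^{2m+1-k}$.*

*If $m\le d$, the positions of any $2m+1-k$ of the nodes outside $X$ are global coordinates on $\mathcal Q(X,\nu)$. They can be chosen one after another, each in an open interval that depends on the earlier choices.*

Finally, unless P = NP, the search in Theorem B cannot be replaced by a polynomial-time test. Rational numbers are written in binary.

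**Theorem D (complexity).**

*(i) The following problems, with all data in $\mathbb Q(i)$, are NP-complete.*

* **Interpolation.** *Given distinct $z_j\in\mathbb T$, values $w_j\in\mathbb T$ and $m$, is there a Blaschke product of degree at most $m$ with $B(z_j)=w_j$ for all $j$?*
* **Quadrature.** *Given the coefficients of a monic $\Phi$ of degree $d$ with all zeros in $\mathbb D$, a set $X$ and $m$, does $d\sigma=\mathrm{const}\cdot d\theta/|\Phi|^2$ have a formula of order at most $m$ whose nodes include $X$?*

*(ii) Quadrature is NP-hard for Lebesgue measure, if $d$ is written in binary and the angles of $X$ are given as rational multiples of $2\pi$.*

*(iii) For Lebesgue measure and every $N\geq 1$ there are $d$ and $X$, with $k=5N+2$, such that the formulas of order $3N$ through $X$ form exactly $\binom N{\lfloor N/2\rfloor}$ components.*

Sign-change counting, the index of a measure and maximal-mass arguments come from classical moment theory [KS, KN]. The induction over interval fibres in Section 5 is modelled on Kostov's work on Vandermonde maps [K] and on semi-monotone sets [BGV].

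## 2. Preliminaries

**Lemma 1.** *Let $\omega\ne0$ be a finitely supported real measure that annihilates $\mathcal T_d$. Read cyclically, its positive atoms form at least $d+1$ blocks separated by negative atoms. In particular, $\omega$ has at least $2d+2$ atoms.*

*Proof.* Both signs occur, since $\omega$ annihilates constants. Suppose there are $p\le d$ positive blocks. Choose angles $\psi_1,\dots,\psi_{2p}$ separating them from the negative blocks. Then $\prod_i\sin\frac{\theta-\psi_i}2$ lies in $\mathcal T_d$ and, up to a global sign, has the sign of $\omega$ at every atom. Its integral is nonzero, a contradiction. ∎

For a finite set $Z$ and a finitely supported positive measure $\rho$, put
$$\operatorname{ind}_Z\rho=2\,\#(\operatorname{supp}\rho\setminus Z)+\#(\operatorname{supp}\rho\cap Z).$$
A formula $\rho$ is basic exactly when $\operatorname{ind}_X\rho\le2d+1$.

**Lemma 2.** *Let $\operatorname{ind}_Z\rho\ge2d+1$. Arbitrarily small changes of the weights of $\rho$, and of the positions of its atoms outside $Z$, produce a full neighbourhood of the functional $\int\cdot\,d\rho$ in the dual of $\mathcal T_d$.*

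*Proof.* Let $r$ be the smaller of $d$ and the number of atoms outside $Z$. Vary the weights and positions of $r$ atoms outside $Z$, and the weights of $2d+1-2r$ further atoms. The hypothesis guarantees that there are enough atoms. Two members of this family differ by a measure with at most $2d+1$ atoms. By Lemma 1, the map from the $2d+1$ parameters to the dual of $\mathcal T_d$ is injective. It is open by invariance of domain. ∎

**Lemma 3.** *Let $\rho$ be a formula and $Z\subset\mathbb T$ a nonempty finite set. There is a formula $\rho'$ with $\operatorname{ind}_Z\rho'\le2d+1$ that has at most as many nodes as $\rho$ in each component of $\mathbb T\setminus Z$.*

*Proof.* The number of support points of a positive measure in an open set is lower semicontinuous. So the formulas obeying the stated bounds on the numbers of nodes form a compact set. Fix $z\in Z$. The mass at $z$ is upper semicontinuous, so it attains its maximum $a$ on this set, at some $\rho'$.

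Put $\rho''=\rho'-a\delta_z$. If $\operatorname{ind}_Z\rho''\ge2d+1$, Lemma 2 represents $p\mapsto\int p\,d\rho''-\varepsilon p(z)$, for small $\varepsilon>0$, by a small perturbation of $\rho''$. Adding $(a+\varepsilon)\delta_z$ contradicts maximality. Hence $\operatorname{ind}_Z\rho''\le2d$. ∎

**Lemma 4.** *Let $Z\subset\mathbb T$ have $2\ell+1$ points. At most one formula of order $\ell$ has all of them as nodes. It exists if and only if the real-linear system*
$$q^*(z)=b(z)q(z)\quad(z\in Z),\qquad \deg q\le\ell,$$
*has a one-dimensional solution space spanned by a polynomial of degree $\ell$ with all zeros in $\mathbb D$. Here $q^*$ is formed with respect to degree $\ell$.*

This is the determined case; compare [BCD].

*Proof.* Two such formulas differ by a measure with at most $2(d+1+\ell)-(2\ell+1)=2d+1$ atoms, so they coincide. By Theorem P, the formula exists exactly when the system has a solution $q$ of degree $\ell$ with all zeros in $\mathbb D$. If $\tilde q$ is another solution, then $\tilde qq^*-q\tilde q^*$ has degree at most $2\ell$ and vanishes on $Z$, so it is zero. Since $q$ and $q^*$ are coprime, $\tilde q$ is a real multiple of $q$. ∎

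Since $X$ has $2^{k-1}$ subsets of odd size, there are at most $2^{k-1}$ basic formulas. There is at least one, namely the formula of order $0$ through $z_1$.

Next we show that every boundary interpolation problem is a quadrature problem. Write $\gamma(x)=(x-i)/(x+i)$.

**Lemma 5.** *Let $k\ge2$ and $w_1,\dots,w_k\in\mathbb T$. There are a monic $\Phi$ of degree $k-1$ with all zeros in $\mathbb D$ and an automorphism $\chi$ of $\mathbb D$ such that $b=z\Phi/\Phi^*$ satisfies $b(z_j)\chi(w_j)=1$ for all $j$. For data in $\mathbb Q(i)$, such a $\Phi\in\mathbb Q(i)[z]$ can be computed in polynomial time.*

*Proof.* After rotating the points and the values by rational points of $\mathbb T$, we may assume that $x_j=\gamma^{-1}(z_j)$ and $v_j=\gamma^{-1}(\bar w_j)$ are finite. Choose rational $c$ and $M>0$ with $v_j-c\in[M,2M]$ for all $j$. Put $\tau=\min_{i\ne j}|x_i-x_j|/(4k)$ and
$$F(x)=c+\sum_j\frac{\tau\alpha_j}{x_j+\tau-x}.$$
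The equations $F(x_j)=v_j$ have the form $(I+E)\alpha=(v_j-c)_j$ with $\|E\|_\infty\le1/4$. So $|\alpha_j-(v_j-c)|\le2M/3$, and all $\alpha_j$ are positive.

Thus $C=\gamma\circ F\circ\gamma^{-1}$ is a Blaschke product of degree $k$ with $C(z_j)=\bar w_j$. Let $z\Phi$ be the monic numerator of $C-C(0)$. Then $z\Phi/\Phi^*=\psi\circ C$ for an automorphism $\psi$ of $\mathbb D$. Take $\chi(w)=\overline{\psi(\bar w)}$. The construction of $\Phi$ uses only rational linear algebra. ∎

This $\Phi$ is the monic orthogonal polynomial of degree $d=k-1$ for $d\theta/|\Phi|^2$ [S, §1.7]. A Blaschke product $B$ satisfies $B(z_j)=w_j$ exactly when $b\cdot(\chi\circ B)=1$ at $z_j$. Theorem P therefore gives the following.

> **Transfer principle.** The sets $\{z_j:B(z_j)=w_j\}$, for Blaschke products $B$ of degree $\ell$, are exactly the sets $X\cap\operatorname{supp}\rho$, for formulas $\rho$ of order $\ell$ for this measure.

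## 3. Proof of Theorem A

Let $\mathcal P$ be the space of probability measures on $\mathbb T$. Let $\mathcal M\subset\mathcal P$ be the compact set of those with at most $\nu_j-1$ support points in each $I_j$. We abbreviate "$\nu$-separated" to "separated".

**Lemma 6.** *A formula $\rho\in\mathcal M$ of order $\ell$ is separated if and only if it does not have $\ell+1$ pairwise disjoint full arcs.*

*Proof.* Condition (1) says that
$$\operatorname{exc}(J):=\#(\operatorname{supp}\rho\cap E_J)-\sum_{j\in J}\nu_j\le\ell\quad\text{for all }J.$$
If $J$ indexes disjoint full arcs, then $\operatorname{exc}(J)=\#J$.

Now let $J$ be minimal under inclusion among the maximizers of $\operatorname{exc}$. Removing any $j\in J$ lowers $\operatorname{exc}$. So $\bar I_j$ contains at least $\nu_j+1$ nodes that lie in no other arc of $J$. Since $\rho\in\mathcal M$, the arc is full and both of its endpoints are among these nodes. Hence $J$ indexes disjoint full arcs. ∎

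**Lemma 7.** *If some formula $\mu\in\mathcal M$ is separated, then every formula is separated.*

*Proof.* Suppose that a formula $\rho$ violates (1) for some $J$. For $j\in J$, the nodes of $\mu$ cut $\bar I_j$ into at most $\nu_j$ closed arcs. Regard each node of $\rho$ outside $E_J$ as a one-point arc. In this way $\operatorname{supp}\rho$ is covered by at most $d$ closed arcs, none of which has a node of $\mu$ in its interior.

All positive atoms of $\rho-\mu$ on one such arc belong to the same block. So there are at most $d$ positive blocks, and Lemma 1 gives $\rho=\mu$. This contradicts the assumption that $\mu$ is separated. ∎

The existence proof uses a retraction of $\mathcal P$ onto $\mathcal M$. The retraction need not preserve trigonometric moments.

**Lemma 8.** *There is a continuous map $R:\mathcal P\to\mathcal M$ with the following properties.*

1. *If $\operatorname{supp}\rho=\mathbb T$, then $R\rho$ has an atom at every point of $X$ and exactly $\nu_j-1$ atoms in each $I_j$.*
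2. *If $\rho$ has at most $\nu_j-1$ support points in $I_j$ for each $j\notin J$, then $R\rho=\rho$ on $\mathbb T\setminus E_J$.*

*Proof.* Recall the Gauss–Lobatto rule [Ga, §1.4]. For a finite positive measure with infinite support on a compact interval, there is a rule with positive weights that is exact for algebraic polynomials of degree at most $2\nu_j-1$. Its nodes are the two endpoints and $\nu_j-1$ interior points. By passing to a limit, every finite positive measure has such a rule with nonnegative weights and at most $\nu_j-1$ interior nodes.

Define $R\rho$ as follows. Keep $\rho|_X$. Keep $\rho|_{I_j}$ if it has at most $\nu_j-1$ support points. Otherwise replace it by such a rule on $\bar I_j$ in the angle variable $\theta$. Properties 1 and 2 are immediate.

To prove continuity, let $V$ be the space of continuous functions on $\mathbb T$ that on each $I_j$ are polynomials in $\theta$ of degree at most $2\nu_j-1$. Then $R\rho$ and $\rho$ agree on $V$. The difference of two elements of $\mathcal M$ is supported on $X$ and at most $2\nu_j-2$ points of each $I_j$. The space $V$ interpolates arbitrary values on such a set. So $R\rho$ is the only element of $\mathcal M$ that agrees with $\rho$ on $V$. Hence $R$ has a closed graph, and it is continuous because $\mathcal M$ is compact. ∎

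**(a)⇒(b).** Let $\mu\in\mathcal Q(X,\nu)$. A full arc contains two points of $X$, so at most $\lfloor k/2\rfloor\le m$ full arcs can be disjoint. Apply Lemmas 6 and 7.

**(b)⇒(a).** Put
$$\Pi(\rho)=\Big(\int z^l\,d\rho\Big)_{l=1}^d\in\mathbb C^d,\qquad M=\Pi(\mathcal P),\qquad c=\Pi(\sigma).$$
The set $M$ is compact and convex.

Let $y\in\partial M$. A supporting hyperplane at $y$ gives a nonzero $p\in\mathcal T_d$, $p\ge0$, with $\int p\,d\rho=0$ whenever $\Pi(\rho)=y$. Since $p$ has at most $d$ zeros, any such $\rho$ has at most $d$ support points. It is unique by Lemma 1; call it $\rho_y$. By uniqueness and compactness, $y\mapsto\rho_y$ is continuous.

It also follows that $c$ and $0=\Pi(\lambda)$ are interior points of $M$, where $\lambda$ is normalized Lebesgue measure. So we can define continuous maps $s:M\to\mathcal P$ and $G:M\to\mathbb C^d$ by
$$s(ry)=(1-r)\lambda+r\rho_y\quad(y\in\partial M,\ 0\le r\le1),\qquad G=\Pi\circ R\circ s .$$

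We claim that for $y\in\partial M$ the segment from $y$ to $G(y)$ avoids $c$. Otherwise
$$\rho=(1-\tau)\rho_y+\tau R\rho_y$$
is a formula for some $\tau\in[0,1]$. Let $J$ be the set of $j$ such that $\rho_y$ has at least $\nu_j$ atoms in $I_j$. By Lemma 8(2), $\rho=\rho_y$ outside $E_J$. Therefore
$$\sum_{j\in J}\nu_j+\#(\operatorname{supp}\rho\setminus E_J)\le\#\operatorname{supp}\rho_y\le d,$$
which contradicts (b). This proves the claim.

By homotopy invariance of the Brouwer degree,
$$\deg(G,\operatorname{int}M,c)=\deg(\mathrm{id},\operatorname{int}M,c)=1.$$
So $G(x)=c$ for some interior point $x$. The measure $s(x)$ has full support. By Lemma 8(1), $\mu=R(s(x))$ belongs to $\mathcal Q(X,\nu)$.

If $k\ge2$, all $k$ arcs are full for $\mu$. Since $\mu$ is separated, Lemma 6 gives $\lfloor k/2\rfloor\le m$. Thus $k\le2m+1$, which also holds for $k=1$.

**(b)⇔(c).** One direction is trivial. For the other, suppose that a formula $\rho$ violates (1) for some $J$. Then $J\neq\emptyset$, because $\rho$ has at least $d+1$ nodes. Also $J\ne\{1,\dots,k\}$, because $n\ge d+1$.

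So the boundary $Z$ of $E_J$ is a nonempty subset of $X$ of even size. Apply Lemma 3 with this $Z$. The resulting formula $\rho'$ still violates (1) for $J$. It is basic, since $\operatorname{ind}_X\rho'\le\operatorname{ind}_Z\rho'\le2d+1$. Moreover
$$2\,\#\operatorname{supp}\rho'\le\operatorname{ind}_Z\rho'+\#Z\le2d+1+2\lfloor k/2\rfloor .$$
Hence (c) fails.

**(b)⇔(d).** Lemmas 6 and 7 give (d)⇒(b). Conversely, assume (b). Then there is $\mu\in\mathcal Q(X,\nu)$, and Lemma 3 with $Z=X$ turns $\mu$ into a basic formula in $\mathcal M$. This formula is separated by (b), so Lemma 6 gives (d). ∎

## 4. Proof of Theorem B

Fix a basic formula $\rho$ of order $\ell$. The patterns for which $\rho\in\mathcal M$ are
$$\nu_j=1+\#(\operatorname{supp}\rho\cap I_j)+\varepsilon_j,\qquad\varepsilon_j\in\mathbb Z_{\ge0}.$$
Such a pattern has $m=\ell+t+\sum\varepsilon_j$.

Suppose $t\ge1$. The runs of $\rho$ are the components of a graph whose edges are the arcs with both endpoints in $\operatorname{supp}\rho$. These components are paths. The full arcs are the edges with $\varepsilon_j=0$. So $\rho$ satisfies (d) exactly when deleting the edges with $\varepsilon_j>0$ leaves a graph with matching number at most $\ell$.

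The matching number of a disjoint union of paths with $g_1,g_2,\dots$ vertices is $\sum\lfloor g_i/2\rfloor$. We must lower it by $\Delta$. Call a path even or odd according to its number of vertices. There are two kinds of deletion.

* Cutting an even path into two odd paths lowers both the matching number and the number of even paths by one.
* Any other deletion keeps the matching number and raises the number of even paths by one.

So we need at least $\Delta$ deletions of the first kind and at least $(\Delta-e)_+$ of the second. This many suffice: repeatedly cut an end vertex off an even path if there is one, and off an odd path with at least three vertices otherwise.

Hence, for $t\ge1$, the least $m$ for which $\rho$ satisfies (d) with some pattern is $\operatorname{cost}(\rho)$. By Theorem A there is a formula of that order through $X$. For $t=0$, $\rho$ itself is a formula of order $\operatorname{cost}(\rho)$ through $X$.

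Conversely, let $\mu$ be a formula of order $m$ through $X$. If $k\ge2m+1$, then $\mu$ is basic and has cost $m$. Otherwise (d) holds for the pattern of $\mu$ and some basic $\rho$, and the computation above gives $\operatorname{cost}(\rho)\le m$.

The statement on Blaschke products is trivial for $k=1$. For $k\ge2$ it follows from the transfer principle. ∎

## 5. Proof of Theorem C

Among measures with exactly $n$ atoms, weak-$*$ convergence is convergence of nodes and weights. So the pattern is locally constant on the space of formulas of order $m$ through $X$. It remains to study one nonempty $\mathcal Q(X,\nu)$.

**Coordinates.** Put $D=2m+1-k$ and $p=\min(D,n-k)$. Note that $p=D$ exactly when $m\le d$.

Consider all positive measures with an atom at each point of $X$ and exactly $\nu_j-1$ support points in each $I_j$. Label their atoms counterclockwise from $z_1$. The weights and the free angles identify this set with an open set $U\subset\mathbb R^{2n-k}$.

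Let $\xi_1,\dots,\xi_p$ be the angles of any $p$ labelled atoms outside $X$, in any order. If $p<D$, let $\xi_{p+1},\dots,\xi_D$ be the weights of $D-p=n-2d-1$ labelled atoms. Consider the map
$$U\to\mathbb R^{2d+1}\times\mathbb R^D=\mathbb R^{2n-k},\qquad\mu\mapsto\big(\mu|_{\mathcal T_d},\ \xi(\mu)\big).$$
Two measures with the same $\xi$ either share $2m+1$ atom positions, or share all positions and $n-2d-1$ weights. In both cases their difference has at most $2d+1$ atoms. So the map is injective by Lemma 1, and it is an open embedding by invariance of domain.

Hence $\xi$ maps $\mathcal Q(X,\nu)$ homeomorphically onto a bounded open set $\Omega_D\subset\mathbb R^D$. Let $\Omega_i$ be its projection to the first $i$ coordinates. This set is also open.

**The fibres of $\Omega_{i+1}\to\Omega_i$ are intervals.** For $i\ge p$ all nodes are fixed. The admissible weights then form a convex set, and the claim follows.

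For $i<p$, add the $i$ nodes already fixed to $X$ and refine the pattern accordingly. The next node $\zeta$ lies in a specified arc. It splits this arc into an initial part $I^-(\zeta)$ and a final part $I^+(\zeta)$, whose pattern entries do not depend on $\zeta$. There are now $k+i+1\le2m+1$ prescribed nodes. By Theorem A, a position $\zeta$ is inadmissible exactly when some pair $(\rho,J)$ violates (1). Fix such a $\zeta$ and such a pair.

* If $J$ contains both of $I^\pm$ or neither, then $E_J$ does not depend on $\zeta$. All positions are inadmissible.
* If $J$ contains $I^-$ but not $I^+$, then $E_J$ grows as $\zeta$ moves forward. The violation persists, so all later positions are inadmissible.
* If $J$ contains $I^+$ but not $I^-$, then all earlier positions are inadmissible.

So an inadmissible position never lies between two admissible ones.

**Conclusion.** Since $\Omega_{i+1}$ is open and has convex fibres, a partition of unity gives a continuous section $x\mapsto(x,s(x))$ over $\Omega_i$. Consider
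$$(x,u)\mapsto\Big(x,\ \int_{s(x)}^u\frac{d\tau}{\operatorname{dist}((x,\tau),\partial\Omega_{i+1})}\Big).$$
The integral diverges at both ends of each fibre. So this is a continuous bijection $\Omega_{i+1}\to\Omega_i\times\mathbb R$, and it is a homeomorphism by invariance of domain. By induction, $\Omega_D\cong\mathbb R^D$. ∎

## 6. Proof of Theorem D

### 6.1 Membership in NP

By Theorem B, a certificate for Quadrature is an odd subset $Z\subset X$ that determines a basic formula of cost at most $m$. To verify it, solve the rational linear system of Lemma 4 for $q$. Check that the zeros of $q$ lie in $\mathbb D$ by the Schur–Cohn criterion, which asks that an explicit Hermitian matrix be positive definite. Then evaluate $zq\Phi-q^*\Phi^*$ on $X$ and compute the cost. All of this takes polynomial time.

Lemma 5 and the transfer principle reduce Interpolation to Quadrature. So both problems are in NP, and (i) will follow once Interpolation is shown to be NP-hard.

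### 6.2 A local construction

A *Cauchy sum* is a function
$$f(x)=\sum_s\frac{a_s}{t_s-x}$$
with distinct real poles $t_s$ and all $a_s>0$. Its *mass* is $\sum a_s$. It is nondecreasing between its poles. The relation $B\circ\gamma=-\gamma\circ f$ is the standard bijection between Cauchy sums with $m$ terms and Blaschke products of degree $m$ with $B(1)=1$.

**Lemma 9.** *There is an absolute constant $\eta\in(0,1/100]$, with $1/\eta$ an integer, that has the following property. Suppose $|u_l-l|\le\eta$ for $l=0,1,2,3$, and*
$$|r_0-3|\le3\eta,\qquad|r_1-5|\le3\eta,\qquad r_2,r_3\le-1/\eta.$$
*Then there is a two-term Cauchy sum $\Lambda$ of mass at most $9$ with $\Lambda(u_l)=r_l$ for all $l$. It depends continuously on $r$, and it has one pole in $(u_1,u_2)$ and one in $(u_2,u_3)$.*

*Proof.* Put
$$\Lambda(u)=\frac a{u_2-av-u}+\frac{a'}{u_3-a'v'-u}.$$
Then $-1/\Lambda(u_2)=v/(1-cv)$ and $-1/\Lambda(u_3)=v'/(1-c'v')$, where $c=a'/(u_3-u_2-a'v')$ and $c'=a/(u_2-u_3-av)$. So the map
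$$(a,a',v,v')\mapsto\big(\Lambda(u_0),\ \Lambda(u_1),\ -1/\Lambda(u_2),\ -1/\Lambda(u_3)\big)$$
is analytic near $(2,6,0,0)$, jointly with the parameters $u_l$ near $l$.

At this point its value is $(3,5,0,0)$. Its Jacobian matrix is block triangular, with diagonal blocks $\begin{pmatrix}1/2&1/3\\1&1/2\end{pmatrix}$ and the identity. Both are invertible, so the implicit function theorem gives $\Lambda$ for small $\eta$. Since $-1/r_2$ and $-1/r_3$ are small and positive, so are $v$ and $v'$. This locates the poles. ∎

The substitution $\Lambda(u)\mapsto-\Lambda(3-u)$ gives a mirror version. In it $r_0,r_1\ge1/\eta$, the values $r_2,r_3$ are within $3\eta$ of $-5,-3$, and the poles lie in $(u_0,u_1)$ and $(u_1,u_2)$.

### 6.3 The reduction

We reduce from Subset Sum [GJ]. An instance consists of positive integers $s_1,\dots,s_N$ and an integer $T$ with $0\le T\le\sum s_i$. Put
$$K=N/\eta,\quad H_i=K(1+s_i),\quad S=\sum_iH_i,\quad W=K(N+T)\le S,\quad h=\frac{\eta}{10NS}.$$
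For $1\le i\le N$ and $0\le l\le3$ define
$$x_{il}=i/h+lh,\qquad p_i=i/h+1,\qquad x_*=-h^{-2},$$
$$(y_{i0},y_{i1},y_{i2},y_{i3})=(H_i+3,\ H_i+5,\ K-5,\ K-3),\qquad y_*=Wh^2 .$$
For use in (ii), **we allow each of the numbers $x_{il},p_i,x_*,y_{il},y_*$ to be changed by at most $h^3$.** Consider the $5N+1$ conditions
$$f(x_{il})=y_{il},\qquad f(p_i)=\infty,\qquad f(x_*)=y_*.\tag{2}$$

**Proposition 10.** *Every Cauchy sum with at most $3N$ terms that satisfies (2) has exactly $3N$ poles. For some $\Sigma\subset\{1,\dots,N\}$ they are:*

* *the points $p_i$;*
* *one pole in each $(x_{i1},x_{i2})$;*
* *one pole in $(x_{i2},x_{i3})$ for each $i\in\Sigma$, and one in $(x_{i0},x_{i1})$ for each $i\notin\Sigma$.*

*A set $\Sigma$ occurs if and only if $\sum_{i\in\Sigma}s_i=T$.*

*Proof.* **Step 1: an estimate.** Call $f$ *tame* if $f(x_*)=y_*$ and
$$f=\sum_i\frac{a_i}{p_i-x}+\sum_iL_i,$$
where $a_i>0$ and each $L_i$ is a Cauchy sum of mass at most $36h$ with poles in $(x_{i0},x_{i3})$. We claim that then
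$$\Big|\sum_ia_i-W\Big|\le\eta,\qquad|f-L_i-a_i|\le\eta\ \text{ on }[x_{i0},x_{i3}].\tag{3}$$

Let $A$ be the mass of $f$. Every pole $t$ satisfies $1\le h^2(t-x_*)\le1+2Nh$, and $|h^{-2}y_*-W|\le h$. Hence
$$W-h\le A\le(W+h)(1+2Nh).$$
This gives $|A-W|\le3NSh$ and $A\le2S$. Also $0\le A-\sum a_i\le36Nh\le NSh$. The first inequality in (3) follows.

For $x\in[x_{i0},x_{i3}]$ we have $|1/(p_i-x)-1|\le5h$. All other poles of $f-L_i$ are at distance at least $1/(5h)$ from $x$. So $|f-L_i-a_i|\le5hA\le\eta$.

**Step 2: necessity.** Let $f$ have at most $3N$ terms and satisfy (2). Fix $i$ and write $x_l,y_l$ for $x_{il},y_{il}$. Let $L=L_i$ be the part of $f$ with poles in $(x_0,x_3)$. Then $f-L$ is nondecreasing on $[x_0,x_3]$. Since $y_1-y_2>K$, there is a pole in $(x_1,x_2)$.

Suppose there is no pole in $(x_0,x_1)$. Then each term of $L$ satisfies
$$\frac a{t-x_1}-\frac a{t-x_0}=\frac a{t-x_1}\cdot\frac{x_1-x_0}{t-x_0}\ge\frac14\cdot\frac a{t-x_1}>0.$$
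Summing gives
$$0\le L(x_1)\le4\big(L(x_1)-L(x_0)\big)\le4(y_1-y_0)\le12.\tag{4}$$
Symmetrically, if there is no pole in $(x_2,x_3)$, then
$$-12\le L(x_2)\le0.\tag{5}$$
In either case $L$ has mass at most $36h$. The two cases cannot occur together, for then $y_1-y_2\le L(x_1)-L(x_2)\le24$.

So each of the $N$ intervals $(x_{i0},x_{i3})$ contains at least two poles. With the points $p_i$ this accounts for all $3N$ poles. Hence the poles are distributed as stated, and $f$ is tame.

By (3), (4) and (5), $|a_i-H_i|\le8$ for $i\in\Sigma$ and $|a_i-K|\le8$ for $i\notin\Sigma$. Using (3) again,
$$K\Big|\sum_{i\in\Sigma}s_i-T\Big|\le8N+\eta<K.$$
Therefore $\sum_{i\in\Sigma}s_i=T$.

**Step 3: sufficiency.** Let $\sum_{i\in\Sigma}s_i=T$. Put $\beta_i=H_i$ for $i\in\Sigma$ and $\beta_i=K$ otherwise, so that $\sum\beta_i=W$. Consider the box
$$\mathcal B=\{r\in\mathbb R^{4N}:\ |r_{il}-(y_{il}-\beta_i)|\le2\eta\ \text{for all }i,l\}.$$

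For $r\in\mathcal B$, apply Lemma 9 in the variable $u=(x-i/h)/h$ if $i\in\Sigma$, and its mirror version if $i\notin\Sigma$. This gives two-term Cauchy sums $L_i$ with $L_i(x_{il})=r_{il}$. They have mass at most $9h$, their poles are in the required intervals, and they depend continuously on $r$.

Put $a_i=\beta_i$ for $i\ge2$. Choose $a_1$ so that
$$f_r=\sum_i\frac{a_i}{p_i-x}+\sum_iL_i$$
satisfies $f_r(x_*)=y_*$. The other terms contribute at most $W-\beta_1+9Nh<W-h$ to $h^{-2}f_r(x_*)$. So $a_1>0$ and $f_r$ is tame.

By (3), $|a_1-\beta_1|\le\eta$, and hence $|f_r-L_i-\beta_i|\le2\eta$ on $[x_{i0},x_{i3}]$ for every $i$. The continuous map
$$r\mapsto\big(y_{il}-(f_r-L_i)(x_{il})\big)_{i,l}$$
therefore sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $r$, and then $f_r$ satisfies (2). ∎

### 6.4 End of the proof

**(i)** Take the unperturbed data, which are rational and have polynomial bit size. Turn each condition $f(x)=y$ of (2) into $B(\gamma(x))=-\gamma(y)$, add $B(1)=1$, and put $m=3N$. By Proposition 10, this instance of Interpolation is solvable exactly when the Subset Sum instance is.

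**(ii)** For Lebesgue measure, $b=z^{d+1}$. The point $1$ is a node exactly when $B(1)=1$. For $0<\theta<2\pi$, the point $e^{i\theta}$ is then a node exactly when
$$f\big(-\cot(\theta/2)\big)=-\tan\big((d+1)\theta/2\big).\tag{6}$$

Take $d+1=7h^{-7}$. Near all points of (2), the derivative of $-\cot(\theta/2)$ is at most $h^{-4}$. The right side of (6) takes every value in $\mathbb R\cup\{\infty\}$ on every interval of length $h^7$. So for each condition $f(x)=y$ of (2) there is an angle $\theta$ with $|-\cot(\theta/2)-x|\le h^3/2$ at which the right side of (6) equals $y$.

If $y=\infty$, then $\theta$ is an odd multiple of $\pi/(d+1)$. Otherwise, round $\theta/2\pi$ to polynomially many binary digits, so that the errors in both $x$ and $y$ are at most $h^3$. These angles can be computed in polynomial time.

Let $X$ consist of $1$ and these $5N+1$ points. By Theorem P and Proposition 10, there is a formula of order at most $3N$ through $X$ exactly when the Subset Sum instance is solvable.

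**(iii)** In (ii), take all $s_i=1$ and $T=\lfloor N/2\rfloor$. The entry $\nu_j$ of a pattern is the increment of $\arg(bB)/2\pi$ over $I_j$. Since the values of $f$ at the data points are fixed, the pattern determines, and is determined by, the numbers of poles of $f$ between consecutive data points.

By Proposition 10, the realizable patterns of order $3N$ correspond bijectively to the sets $\Sigma$ of size $\lfloor N/2\rfloor$. Since $k=5N+2\le6N+1$, Theorem C identifies these patterns with the connected components. ∎

## 7. Remarks

**Other function spaces.** Orthogonal polynomials enter Theorems A–C only in the computation of basic formulas and in the statement on Blaschke products. The rest uses three facts:

* Lemma 1 holds.
* A nonzero nonnegative element of the space has at most $d$ zeros.
* Every formula has at least $d+1$ nodes.

These facts are classical for every $(2d+1)$-dimensional Chebyshev space on $\mathbb T$ that contains the constants [KS, Chapter VI]. So the quadrature statements of Theorems A–C hold for all such spaces, where Theorem P is in general not available.

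**What is not proved.** The hardness in Theorem D uses numbers of polynomial bit length, and strong NP-hardness is not claimed. I also do not know whether a single given pattern can be tested in polynomial time.
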